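# Bounded Delays and the Convergence Time of Distributed Averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study averaging on $n$ nodes with time-varying doubly stochastic weights, when a value read from a neighbor may be up to $\tau$ steps old. Without delays, the worst-case convergence time is known to be quadratic in $n$. With delays, the general bounds have been exponential. We show that delays multiply the worst-case time by $e^{\Theta(\Lambda n)}$, where $\Lambda=\tau\ln\frac1{1-\alpha}$ and $\alpha$ bounds the total weight that a node gives to its neighbors. In particular, delays of one step can make pairwise averaging on a path exponentially slow. The worst case is polynomial exactly when $\alpha\tau=O(\ln n/n)$, and the best step size gives a time cubic in $n$. We determine the constant in the exponent to within a factor of two in general, and asymptotically when $\Lambda$ is small or large.

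## I. Introduction

Distributed averaging is a basic subroutine in decentralized optimization, estimation, and load balancing. In an actual network, links come and go, and a value may be out of date by the time it is used. It has long been known that the standard iteration reaches consensus despite both effects, provided that the delays are bounded [14], [2].

The speed of convergence is understood for each effect separately. With doubly stochastic weights, the convergence time is polynomial in the number of nodes if the network changes but there are no delays [9]. It is also polynomial if the network and the delays are both constant [13]. For time-varying delays, the general bounds are exponential [10], and to our knowledge it has remained open whether double stochasticity yields a polynomial bound.

We show that it does not, and we find the exact condition on the step size and the delay bound under which the convergence time is polynomial.

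### A. Model, notation, and background

There are $n\ge2$ nodes, and node $i$ holds a real number $x_i(t)$. Given an integer $\tau\ge1$ and initial values $x_i(s)$, $-\tau\le s\le0$, the nodes run the iteration

$$x_i(t+1)=\sum_{j=1}^n a_{ij}(t)\,x_j\big(t-\tau_{ij}(t)\big),\qquad t\ge0. \tag{1}$$

The weights and delays together form a *schedule*. Fix $0<\eta\le\alpha<1$ and an integer $B\ge1$. A schedule is *admissible* if it satisfies the following conditions.

1. Every matrix $A(t)=[a_{ij}(t)]$ is doubly stochastic.
2. Every diagonal entry is at least $1-\alpha$, and every positive off-diagonal entry is at least $\eta$.
3. For each $k\ge0$, the pairs $(i,j)$ with $a_{ij}(t)>0$ for some $t\in[kB,(k+1)B)$ form a strongly connected graph.
4. The delays satisfy $\tau_{ij}(t)\in\{0,\dots,\tau\}$ and $\tau_{ii}(t)=0$.

We call $\alpha$ the *step size*. Let $S(t)$ be the difference between the largest and the smallest of the numbers $x_i(s)$, over all $i$ and all $s\in[t-\tau,t]$. Each new value is a convex combination of these numbers, so $S$ is nonincreasing. For $0<\epsilon\le1/2$, let $T$ be the first time at which $S(t)\le\epsilon S(0)$ for every admissible schedule and all initial values.

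Without delays, the worst-case time is of order $(n^2B/\eta)\ln(1/\epsilon)$ [9]. We will measure the effect of delays by

$$\Lambda=\tau\ln\frac1{1-\alpha}.$$

Note that $\Lambda\ge\alpha\tau\ge\alpha$, and that $\Lambda\le2\alpha\tau$ when $\alpha\le1/2$. We also define $K=1/(1-u_0)$, where $u_0$ is the root in $(0,1)$ of

$$(1-u)\big(1+(1-\alpha)u\big)=(1-\alpha u)^{\tau+1}. \tag{2}$$

Lemma 4 shows that this root is unique and that $\ln K\le5\Lambda$. For example, $K=3$ when $\alpha=1/2$ and $\tau=1$.

### B. Our results

Section II establishes the following upper bound.

**Theorem 1.** *For all values of the parameters,*
$$T\le500\,e^{4\Lambda}K^{n/2}\,\frac{n^2B}{\eta}\ln\frac1\epsilon .$$

In Section III, we use the same argument to bound the distance between the consensus value and the initial average.

In Section IV, we construct two slow schedules. The first has symmetric weights on a path. The second has a single, time-invariant matrix on a directed ring. Together with Theorem 1, the first gives our main result.

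**Theorem 2.** *If $n\ge61$ and $B\ge3(\tau+1)$, then*
$$\frac1{720}\,e^{\Lambda n/20}\;\le\;\frac{T}{(n^2B/\eta)\ln(1/\epsilon)}\;\le\;500\,e^{3\Lambda n}.$$

Within this range of parameters, there are two immediate consequences.

- Let the parameters depend on $n$, with $\epsilon$ fixed and $B/\eta$ polynomially bounded. Then $T$ is polynomially bounded if and only if $\alpha\tau=O(\ln n/n)$.
- Hold the ratio $\alpha/\eta$ fixed and choose $\alpha$ to minimize $T$. The minimum is $\Theta(n^3\tau B\ln(1/\epsilon))$, and $\alpha=1/(n\tau)$ attains this order. The lower bound follows from $e^{\Lambda n/20}\ge\alpha\tau n/20$. Thus, even with the best step size, delays cost a factor of order $n\tau$.

The constants in the exponents of Theorem 2 can be sharpened as follows.

**Corollary 3.** *Fix all parameters except $n$, and let $\gamma$ be any limit point of $(\ln T)/n$ as $n\to\infty$.*

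*(a) For every $B\ge1$, we have $\frac14\ln K\le\gamma\le\frac12\ln K$.*

*(b) If $\Lambda\le1/8$ and $B\ge3/\alpha$, then $\frac\Lambda2-3\Lambda^2\le\gamma\le\frac\Lambda2+2\Lambda^2$.*

*(c) If $\Lambda\ge1$, $\alpha\le1/2$, and $B\ge3(\tau+1)$, then $\frac\Lambda2-\frac12\ln(4\Lambda)\le\gamma\le\frac\Lambda2+\frac12\ln3$.*

Hence $\gamma$ is asymptotic to $\Lambda/2$ at both ends of the range. We do not determine its exact value for a given $\Lambda$.

### C. Previous work

Convergence of (1) under bounded delays goes back to [14] and [2], and has been extended in [3], [4], [5] and, in continuous time, in [12]. The closest quantitative result is that of Nedić and Ozdaglar [10]. They allow general stochastic weights and obtain a time bound of the form $\eta^{-O(n(B+\tau))}\ln(1/\epsilon)$. For doubly stochastic weights, Theorem 1 removes $B$ from the exponent, and Theorem 2 shows that an exponential dependence on $n$ must remain.

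The tight delay-free bound is due to Nedić, Olshevsky, Ozdaglar, and Tsitsiklis [9]. Tsianos and Rabbat [13] prove that constant delays slow a fixed doubly stochastic iteration by at most a polynomial factor. For random time-varying delays, they prove convergence. Our ring example shows that their polynomial bound does not extend to arbitrary time-varying delays. Ratio consensus [6] handles delays by changing the algorithm, and our results do not concern it.

Our proof borrows several ideas. Representing averaging by random copying is the classical connection with the voter model [8], which was analyzed on dynamic graphs by a potential function in [1]. Geometric weights were used to absorb an imbalance across cuts in [7]. The device of waiting for the first link across a cut appears in [9] and [11]. What is new here is a potential that records how long each node has held its value, together with the two constructions.

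## II. Proof of Theorem 1

We will bound nonnegative solutions of (1) from below by a random process that does not depend on the delays. We then show that an exponential function of this process grows in expectation.

We first collect the facts about $K$ that we need. For a number $L>1$, write
$$u=1-1/L,\qquad\beta=1-\alpha u.$$
The growth argument will require a number $\sigma\ge0$ such that

$$e^{(1+\Lambda)\sigma}(1-u)(\beta+u)\le\beta^{\tau+1}. \tag{3}$$

**Lemma 4.** *(a) Equation (2) has exactly one root $u_0$ in $(0,1)$. With $\beta_0=1-\alpha u_0$,*
$$K=(1+u_0/\beta_0)\,\beta_0^{-\tau}. \tag{4}$$

*(b) We have $\ln K\le\Lambda+\ln\frac{2-\alpha}{1-\alpha}\le2\Lambda+\ln2$. If $\Lambda\le1/4$, then $\ln K\le\Lambda+4\Lambda^2$. In all cases, $\ln K\le5\Lambda$.*

*(c) Inequality (3) holds for $L=K$ and $\sigma=0$. It also holds for*
$$L=Ke^{1/n},\qquad\sigma=\frac{(1-\alpha)u}{3n(1+\Lambda)}. \tag{5}$$

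*Proof.* (a) The right-hand side of (2) minus the left-hand side is
$$D(u)=(1-\alpha u)^{\tau+1}-1+\alpha u+(1-\alpha)u^2 .$$
The function $D(u)-(1-\alpha)u^2$ is convex and vanishes at $0$. Therefore $D(u)/u-(1-\alpha)u$ is nondecreasing on $(0,1]$, and $D(u)/u$ is strictly increasing. The latter tends to $-\alpha\tau$ as $u\to0$ and is positive at $u=1$. This gives a unique root, and it also shows that
$$D(u)\ge(1-\alpha)\,u\,(u-u_0)\qquad\text{for }u_0\le u\le1. \tag{6}$$
Since $1+(1-\alpha)u_0=\beta_0+u_0$, equation (4) is a rearrangement of (2).

(b) The first claim follows from (4), because $u_0\le1$ and $\beta_0\ge1-\alpha\ge e^{-\Lambda}$. Next, (2) can be written as $1-(1-\alpha)u_0^2/\beta_0=\beta_0^\tau$, and $\beta_0^\tau\ge1-\alpha\tau u_0\ge1-\Lambda u_0$. Hence $u_0\le\Lambda/(1-\alpha)$. If $\Lambda\le1/4$, then $u_0\le\Lambda/(1-\Lambda)$, and
$$\ln K\le K-1\le\frac{\Lambda}{1-2\Lambda}\le\Lambda+4\Lambda^2 .$$
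The last claim follows from the first two.

(c) For $L=K$ and $\sigma=0$, (3) is (2). For $L=Ke^{1/n}$, we have $(u-u_0)/(1-u)=e^{1/n}-1\ge1/n$. Using (6) and $\beta+u\le2$, we get
$$\frac{\beta^{\tau+1}}{(1-u)(\beta+u)}=1+\frac{D(u)}{(1-u)(\beta+u)}\ge1+\frac{(1-\alpha)u}{2n}\ge\exp\frac{(1-\alpha)u}{3n}.$$
The last step uses $1+y\ge e^{2y/3}$ for $0\le y\le1$. ∎

We now define the random process. Each node $i$ has a counter $c_i(t)\in\{0,\dots,\tau+1\}$. The node is *empty* if its counter is $0$, *mature* if it is $\tau+1$, and *young* otherwise.

At time $t$, each node $i$ draws a node $j$ with probability $a_{ij}(t)$, independently of all other draws. The draw *succeeds* if $j=i$ and $i$ is not empty, or if $j\ne i$ and $j$ is mature. After a success, $c_i(t+1)=\min\{c_i(t)+1,\tau+1\}$. After a failure, $c_i(t+1)=0$.

Informally, a counter records how long a node has been certain to hold the value $1$. Only a mature node is certain to report this value whatever the delay.

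**Lemma 5.** *Let $y$ solve (1), and start the counters from a deterministic state at time $t_1$. If*
$$y_i(t-s)\ge\mathbf P\big(c_i(t)>s\big)\qquad\text{for all }i\text{ and }0\le s\le\tau \tag{7}$$
*holds at $t=t_1$, then it holds for all $t\ge t_1$.*

*Proof.* Assume (7) at time $t$. For $s\ge1$, the event $c_i(t+1)>s$ implies $c_i(t)>s-1$, so its probability is at most $y_i(t+1-s)$. For $s=0$,
$$\mathbf P\big(c_i(t+1)>0\big)=a_{ii}(t)\,\mathbf P\big(c_i(t)>0\big)+\sum_{j\ne i}a_{ij}(t)\,\mathbf P\big(c_j(t)>\tau\big).$$
Since $\mathbf P(c_j(t)>\tau)\le\mathbf P(c_j(t)>\tau_{ij}(t))\le y_j(t-\tau_{ij}(t))$, the right-hand side is at most $y_i(t+1)$. ∎

Fix $L$ and $\sigma$ satisfying (3), and put $r=e^{\alpha\sigma}/\beta>1$. Define
$$g_0=1,\qquad g_k=\Big(1+\frac{r-1}{\alpha}\Big)r^{k-1}\quad(1\le k\le\tau),\qquad g_{\tau+1}=L .$$
Convexity gives $e^{\alpha\sigma}-1\le\alpha(e^\sigma-1)$. Since $\beta+u\ge1$, it follows that
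$$g_1\le\frac{\beta+u+e^\sigma-1}{\beta}\le e^\sigma\,\frac{\beta+u}{\beta}.$$
Together with (3) and $\alpha\tau\le\Lambda$, this yields $g_1r^\tau\le L$. Thus
$$1\le g_k\le L\quad\text{for all }k,\qquad g_{k+1}\ge r\,g_k\quad\text{for }1\le k\le\tau. \tag{8}$$

Our potential is
$$\Psi(t)=\prod_{i=1}^n g_{c_i(t)} .$$
The next lemma shows that it is a submartingale. Double stochasticity enters through the equality of the flows in the two directions across a cut.

**Lemma 6.** *Let $\mathcal Z$, $\mathcal Y$, and $\mathcal M$ be the sets of empty, young, and mature nodes at time $t$. Then*
$$\mathbf E\big[\Psi(t+1)\mid c(t)\big]\ge\Psi(t)\,\exp\Big(\sigma\alpha|\mathcal Y|+\sigma\sum_{i\in\mathcal Z,\;j\in\mathcal M}a_{ij}(t)\Big).$$

*Proof.* Let
$$f_i=\sum_{j\in\mathcal M,\;j\ne i}a_{ij}(t),\qquad h_i=\sum_{j\notin\mathcal M,\;j\ne i}a_{ij}(t).$$
Then $f_i+h_i\le\alpha$. Since $A(t)$ is doubly stochastic,
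$$\sum_{i\in\mathcal M}h_i=\sum_{i\notin\mathcal M}f_i. \tag{9}$$

Let $R_i$ be the conditional expectation of $g_{c_i(t+1)}/g_{c_i(t)}$. The draws are independent, so the left-hand side of the lemma equals $\Psi(t)\prod_iR_i$. We bound each $R_i$ using the inequality $1+\theta(y-1)\ge y^\theta$, valid for $y>0$ and $0\le\theta\le1$.

A mature node fails with probability $h_i$, so
$$R_i=1-h_iu\ge\beta^{h_i/\alpha}.$$
An empty node succeeds with probability $f_i$, so
$$R_i=1+\frac{f_i}{\alpha}(r-1)\ge r^{f_i/\alpha}=e^{\sigma f_i}\beta^{-f_i/\alpha}.$$
A young node with counter $k$ fails with probability $h_i$. By (8), and because $h_i\le\alpha-f_i$,
$$R_i=\frac{g_{k+1}}{g_k}\Big(1-h_i+\frac{h_i}{g_{k+1}}\Big)\ge r(1-h_iu)\ge r\,\beta^{1-f_i/\alpha}=e^{\sigma\alpha}\beta^{-f_i/\alpha}.$$

When we multiply these bounds, the powers of $\beta$ cancel by (9). ∎

Call a state *mixed* unless all nodes are empty or all nodes are mature. The two states that are not mixed are absorbing.

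**Lemma 7.** *If $t$ is a multiple of $B$ and $c(t)$ is mixed, then $\mathbf E[\Psi(t+B)\mid c(t)]\ge e^{\sigma\eta}\Psi(t)$.*

*Proof.* Since $\Psi$ is a submartingale, it suffices to gain the factor $e^{\sigma\eta}$ in a single step. If some node is young, Lemma 6 gives this in the first step, because $\alpha\ge\eta$.

Otherwise, $\mathcal Z$ and $\mathcal M$ are both nonempty and partition the nodes. Let $t^*\ge t$ be the first time at which a positive weight joins these two sets, in either direction. By connectivity, $t^*<t+B$. Before time $t^*$, every mature node succeeds and every empty node fails, so $c(t^*)=c(t)$. At time $t^*$, one side of (9) is at least $\eta$, and hence so is the other. Lemma 6 then gives the required factor. ∎

It follows that, starting from half of the nodes, the mature state takes over with probability of order at least $K^{-n/2}$ within about $n^2$ windows.

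**Lemma 8.** *Let $t_1$ be a multiple of $B$. Suppose that at time $t_1$ at least $n/2$ nodes are mature and the rest are empty. Let $k_0=\lceil28n^2e^{3\Lambda}/\eta\rceil$. Then all nodes are mature at time $t_1+k_0B$ with probability at least $1/(7K^{n/2})$.*

*Proof.* Choose $L$ and $\sigma$ as in (5), and let $\lambda=\ln L\ge1/n$. We have $u\ge\lambda/(1+\lambda)$. By Lemma 4(b), we also have $1+\lambda\le\frac73(1+\Lambda)$. Therefore
$$\frac{n\lambda}{\sigma}\le\frac{3n^2(1+\Lambda)(1+\lambda)}{1-\alpha}\le7n^2e^{3\Lambda},$$
so that $k_0\sigma\eta\ge4n\lambda$.

Let $\mu_k=\mathbf E[\Psi(t_1+kB)]-1$, and let $P_k$ be the probability that all nodes are mature at time $t_1+kB$. Both sequences are nondecreasing, and
$$L^{n/2}-1\le\mu_k\le L^n-1 .$$

Suppose that $P_{k_0}<1/\big(2(L^{n/2}+1)\big)$. For $k\le k_0$, the state in which all nodes are mature then contributes $(L^n-1)P_k\le\mu_k/2$ to $\mu_k$. The state in which all nodes are empty contributes nothing. The mixed states thus contribute at least $\mu_k/2$, and Lemma 7 gives
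$$\mu_{k+1}\ge(1+\sigma\eta/2)\,\mu_k\ge e^{\sigma\eta/3}\mu_k .$$
Since $n\lambda\ge1$, we obtain
$$\mu_{k_0}\ge e^{4n\lambda/3}\mu_0>2L^{n/2}(L^{n/2}-1)\ge L^n-1,$$
which is impossible. Hence $P_{k_0}\ge1/(4L^{n/2})=1/(4\sqrt e\,K^{n/2})\ge1/(7K^{n/2})$. ∎

It remains to convert this estimate into a contraction of $S$.

*Proof of Theorem 1.* Fix a time $t$ with $S(t)>0$. After an affine change of the values, we may assume that $S(t)=1$ and that all values from time $t-\tau$ onward lie in $[0,1]$.

Let $t_1$ be the first multiple of $B$ with $t_1\ge t+\tau$. Replacing $x$ by $1-x$ if necessary, we may assume that the set
$$I=\{i:x_i(t_1-\tau)\ge1/2\}$$
has at least $n/2$ elements. A node's value falls by at most a factor of $1-\alpha$ per step. Thus $x_i(s)\ge e^{-\Lambda}/2$ for all $i\in I$ and $s\in[t_1-\tau,t_1]$.

Start the counters at time $t_1$, with the nodes in $I$ mature and the others empty. Then $y=2e^\Lambda x$ satisfies (7) at time $t_1$. Put $t_2=t_1+k_0B$. By Lemmas 5 and 8, every value in the window $[t_2-\tau,t_2]$ is at least
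$$\delta=\frac1{14\,e^\Lambda K^{n/2}} .$$
Consequently, $S(t_2)\le(1-\delta)S(t)$.

Since $\tau\le\Lambda/\eta$, we have
$$t_2-t\le\tau+B+k_0B\le29\,n^2e^{3\Lambda}B/\eta .$$
It suffices to repeat this argument $\lceil\delta^{-1}\ln(1/\epsilon)\rceil\le16\,e^\Lambda K^{n/2}\ln(1/\epsilon)$ times. The theorem follows because $16\cdot29\le500$. ∎

## III. The consensus value

By Theorem 1, all values converge to a common limit $x_\infty$. Delays destroy the conservation of the sum, so this limit need not be the initial average $\bar x$. The product $\Lambda n$ also controls this error.

**Proposition 9.** *If $x(s)=x(0)$ for $-\tau\le s\le0$, then $|x_\infty-\bar x|\le n(\ln K)\,S(0)\le5\Lambda n\,S(0)$.*

*Proof.* Suppose first that $x(0)$ is the indicator of a set of $k$ nodes. Start the counters with these nodes mature and the others empty.

Apply Lemma 7 with the parameters (5). In each window, $\mathbf E\Psi$ increases by at least $\sigma\eta$ times the probability of a mixed state. Since $\Psi$ is bounded, that probability tends to zero. Let $P$ be the probability of absorption with all nodes mature.

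Now take $L=K$ and $\sigma=0$. The submartingale property gives $K^k-1\le(K^n-1)P$. By Lemma 5,
$$x_\infty\ge P\ge\frac{1+K+\dots+K^{k-1}}{1+K+\dots+K^{n-1}}\ge\frac kn\,K^{-n}\ge\frac kn-n\ln K .$$
The same argument applied to $1-x$ gives $x_\infty\le k/n+n\ln K$.

A general $x(0)$ is a constant vector plus a nonnegative combination of indicators whose coefficients sum to $S(0)$. The result follows by linearity. ∎

## IV. Two counterexamples

Our first construction uses delays to make a symmetric link act asymmetrically. A *burst* of length $b$ on an ordered pair $(i,j)$ consists of $b$ consecutive steps with $a_{ij}=a_{ji}=\alpha$ and $a_{ii}=a_{jj}=1-\alpha$. Node $j$ reads node $i$ without delay. At step $s=0,\dots,b-1$ of the burst, node $i$ reads node $j$ with delay $\min\{s,\tau\}$.

No value from before the burst is used. Its net effect therefore has the form
$$x_i\leftarrow x_i+p\,(x_j-x_i),\qquad x_j\leftarrow x_j+q\,(x_i-x_j), \tag{10}$$
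with $p,q\in(0,1)$. Without delays, we would have $p=q$. We write $\rho=p/q$.

**Lemma 10.** *(a) If $b=\tau+1$, then*
$$\rho=\frac1{\tau+1}\sum_{k=0}^\tau(1-\alpha)^{-k}\ge\max\Big\{e^{\Lambda/2},\ \frac{e^\Lambda-1}{2\Lambda}\Big\}.$$

*(b) If $\Lambda\le1/8$ and $b=\lfloor1/\alpha\rfloor$, then $\ln\rho\ge\Lambda-6\Lambda^2>0$.*

*Proof.* Start the burst at time $0$ with $x_i(0)=1$ and $x_j(0)=0$. Then $p=1-x_i(b)$ and $q=x_j(b)$.

(a) Node $i$ reads the value $0$ throughout. Hence $x_i(s)=(1-\alpha)^s$ and $x_j(s)=s\alpha(1-\alpha)^{s-1}$, which gives the formula for $\rho$. The first lower bound is the inequality of arithmetic and geometric means. For the second, sum the series to get
$$\rho=\frac{e^\Lambda-1+\alpha}{\alpha(\tau+1)},$$
and use $\alpha(\tau+1)\le2\Lambda$.

(b) Set $x_j(s)=0$ for $s<0$, so that node $i$ reads $x_j(s-\tau)$ at step $s$. Substituting the updates shows that
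$$x_i(s)+x_j(s)+\alpha\sum_{l=s-\tau}^{s-1}x_j(l)$$
does not depend on $s$. Comparing $s=0$ with $s=b$ gives
$$p=q+\alpha\sum_{l=b-\tau}^{b-1}x_j(l).$$
The value $x_j$ increases by at most $\alpha$ per step, so each term of this sum is at least $q-\alpha\tau$.

Moreover, $x_i(s)\ge(1-\alpha)^s$, which implies
$$q\ge\alpha b(1-\alpha)^{b-1}\ge(1-\alpha)/e>1/4 .$$
Using $\Lambda-\Lambda^2\le(1-\alpha)\Lambda\le\alpha\tau\le\Lambda$, we conclude that
$$\rho\ge1+\alpha\tau-4(\alpha\tau)^2\ge1+\Lambda-5\Lambda^2 .$$
The claim follows from $\ln(1+y)\ge y-y^2/2$ for $y\ge0$. ∎

We now arrange bursts along a path so that the bias always favors the nearer end. Each end then acts as an exponentially heavy node.

**Proposition 11.** *Let $n\ge61$, $m=\lfloor(n-1)/2\rfloor$, and $d\in\{1,\dots,m\}$. Suppose that bursts of length $b$ have ratio $\rho\ge1$, and that $B\ge3b$. Then*
$$T\ge\frac{B\,d\,W}{40\,\eta}\ln\frac1\epsilon,\qquad\text{where }W=\sum_{l=0}^{m-d}\rho^{\,l}.$$
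*The bound is witnessed by a periodic schedule with symmetric weights on a path.*

*Proof.* Label the nodes of the path $-m,\dots,m$, with an additional node $m+1$ if $n$ is even. Write each edge as $(i,j)$, where $j$ is the endpoint farther from $0$. An edge is *central* if both of its endpoints lie in $[-d,d]$.

Activating an edge takes $b$ steps. A central edge performs one undelayed step with weight $\eta$ and then idles, which is (10) with $p=q=\eta$. Any other edge performs a burst.

Split the edges into two matchings. Let $Q_1$ and $Q_2$ be the linear maps obtained by activating all edges of the first and of the second matching, respectively. In each window of length $B$, apply $Q_1$, $Q_2$, $Q_1$ in this order, and then idle. This schedule is admissible, and it satisfies
$$x((k+1)B)=Q\,x(kB),\qquad Q=Q_1Q_2Q_1 .$$

Give node $k$ the weight $w_k=\rho^{\max\{|k|-d,\,0\}}$, and use the inner product $\langle y,z\rangle=\sum_kw_ky_kz_k$. On every edge, $w_ip=w_jq$. Hence $Q_1$ and $Q_2$ are self-adjoint. They are also stochastic, so their eigenvalues lie in $[-1,1]$.

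For $l=1,2$, let $\mathcal E_l(z)=\langle z,(I-Q_l)z\rangle$. This equals the sum of $w_jq\,(z_i-z_j)^2$ over the edges of matching $l$. The eigenvalue bounds give
$$\|z\|^2-\|Q_1z\|^2\le2\mathcal E_1(z),\qquad\mathcal E_2(z-Q_1z)\le2\|z-Q_1z\|^2\le4\mathcal E_1(z).$$
Since $\mathcal E_2$ is positive semidefinite, $\mathcal E_2(Q_1z)\le2\mathcal E_2(z)+2\mathcal E_2(z-Q_1z)$. Therefore
$$\langle z,(I-Q)z\rangle=\|z\|^2-\|Q_1z\|^2+\mathcal E_2(Q_1z)\le10\big(\mathcal E_1(z)+\mathcal E_2(z)\big).$$

Take $z_k=\max\{-1,\min\{1,k/d\}\}$. Only the $2d$ central edges contribute, so $\mathcal E_1(z)+\mathcal E_2(z)=2\eta/d$. Considering only the nodes with $d\le|k|\le m$ shows that $\|z-c\mathbf 1\|^2\ge2W$ for every constant $c$. By the variational principle, $Q$ has an eigenvector orthogonal to $\mathbf 1$ whose eigenvalue $\nu$ satisfies
$$\nu\ge1-\frac{10\eta}{dW}\ge\exp\Big(-\frac{20\eta}{dW}\Big).$$
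Here we used $dW\ge d(m-d+1)\ge m\ge30$.

Use this eigenvector as the initial values at all times $-\tau,\dots,0$. Then $S(kB)\ge\nu^kS(0)$. It follows that $T>kB$ for every integer $k$ smaller than
$$k_1=\frac{dW}{20\eta}\ln\frac1\epsilon .$$
Since $k_1>1$, we obtain $T\ge k_1B/2$. ∎

For example, take $\alpha=\eta=1/2$, $\tau=1$, and $B=6$. This is ordinary pairwise averaging, with some values one step old. Lemma 10(a) gives $\rho=3/2$, and the choice $d=1$ yields
$$T\ge0.3\,(3/2)^{m-1}\ln(1/\epsilon).$$

Our second construction shows that the weights need not change at all. The delays alone can sustain two regions of different values that travel around a ring.

**Proposition 12.** *Let $n\ge5$, and consider the iteration*
$$x_i(t+1)=(1-\alpha)\,x_i(t)+\alpha\,x_{i-1}\big(t-\tau_i(t)\big),\qquad i\in\mathbb Z/n\mathbb Z .$$
*There are delays $\tau_i(t)\in\{0,\tau\}$ and initial values such that $S(t)\le S(0)/2$ requires $t\ge\frac14K^{n/4-2}-2$.*

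*Proof.* Define $v>0$ by $K^{-v}=\beta_0$. Equation (4) shows that $v\tau\le1$. The definition of $\beta_0$ and equation (4) give, respectively,
$$K^{-v}=1-\alpha+\alpha K^{-1},\qquad K^{v}=1-\alpha+\alpha K^{1-v\tau}. \tag{11}$$

Let the *phase* $\varphi_i(t)\in(-n/2,n/2]$ be $i-vt$ reduced modulo $n$. Set $\tau_i(t)=0$ if the phase, reduced modulo $n/2$, lies in $[0,n/4)$. Otherwise, set $\tau_i(t)=\tau$. For $-\tau\le s\le0$, let $x_i(s)=0$ if $|\varphi_i(s)|<n/4$, and let $x_i(s)=1$ otherwise. Then $S(0)=1$.

Put $F(\varphi)=K^\varphi+K^{-\varphi}$. We claim that
$$(1-\alpha)F(\varphi)+\alpha F(\varphi-1+v\theta)\le F(\varphi-v)+\alpha K, \tag{12}$$
where $\theta=0$ if $\varphi\ge0$ and $\theta=\tau$ if $\varphi<0$.

If $\varphi\ge0$, the terms containing $K^\varphi$ agree by the first identity in (11). The remaining terms on the left sum to at most $K^{v-\varphi}+\alpha K$. If $\varphi<0$, the terms containing $K^{-\varphi}$ agree by the second identity. The remaining terms on the left sum to at most $K^{\varphi-v}+\alpha$, because $1-\alpha\le K^{-v}$ and $v\tau\le1$. This proves (12).

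Next we show by induction that, for all $i$ and all $t\ge-\tau$,
$$x_i(t)\le K^{1-n/4}\Big(F\big(\varphi_i(t)\big)+\alpha K\max\{t,0\}\Big). \tag{13}$$
This is clear for $t\le0$. It is also clear at time $t+1$ whenever $|\varphi_i(t+1)|\ge n/4-1$, since the right-hand side is then at least $1$.

In the remaining case, $\varphi=\varphi_i(t)$ satisfies $|\varphi|<n/4$, and $\varphi_i(t+1)=\varphi-v$. The delay $\tau_i(t)$ equals the number $\theta$ in (12), and the value read from node $i-1$ has phase $\varphi-1+v\theta$. Thus (13) at time $t+1$ follows from the induction hypothesis and (12).

At any time $t\ge0$, some node has phase in $[-1/2,1/2]$. By (13), its value is at most $K^{2-n/4}(2+\alpha t)$. The delay rule is unchanged when all phases are shifted by $n/2$, so the same argument applies to $1-x$. Hence
$$S(t)\ge1-2K^{2-n/4}(2+\alpha t),$$
and the proposition follows. ∎

The two remaining statements from the introduction are now immediate.

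*Proof of Theorem 2.* The upper bound follows from Theorem 1, since $4\Lambda+\frac52\Lambda n\le3\Lambda n$.

For the lower bound, apply Proposition 11 with $b=\tau+1$ and $d=\lceil m/2\rceil$. The inequality of arithmetic and geometric means gives $W\ge(m-d+1)\rho^{(m-d)/2}$. For $n\ge61$, we have
$$d(m-d+1)\ge m^2/4\ge n^2/18,\qquad m-d\ge n/5 .$$
Since $\rho\ge e^{\Lambda/2}$, it follows that $dW\ge(n^2/18)\,e^{\Lambda n/20}$. ∎

*Proof of Corollary 3.* Theorem 1 gives $\gamma\le\frac12\ln K$, and Lemma 4(b) turns this into the upper bounds in (b) and (c).

The ring schedule is admissible for every $B\ge1$, so Proposition 12 gives the lower bound in (a). Proposition 11 with $d=1$ gives $\gamma\ge\frac12\ln\rho$. The lower bound in (b) now follows from Lemma 10(b). The one in (c) follows from Lemma 10(a), since $e^\Lambda-1\ge e^\Lambda/2$ for $\Lambda\ge1$. ∎
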